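\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\eLO}{\sqsubseteq^\kappa_{\mathsf{LO}}}
\newcommand{\eT}{\sqsubseteq^\kappa_{\mathsf{TREE}}}
\newcommand{\NST}{\subseteq^{\mathsf{NSTAT}}}
\newcommand{\leNS}{\leq_{\mathsf{NS}}}
\newcommand{\Lang}{\mathcal{L}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
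\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Embeddability on uncountable linear orders]{The complexity of the embeddability relation \\ on uncountable linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in \(\mathsf{ZFC}\) that embeddability on linear orders of size \(\kappa\) is strongly invariantly universal whenever \(\kappa\) is weakly compact or a singular strong limit: every analytic quasi-order on \(\pre{\kappa}{2}\) is classwise Borel isomorphic to embeddability on a class of linear orders defined by an \(\Lang_{\kappa^+\omega}\)-sentence. In \(\mathsf L\) the same holds at every uncountable cardinal. The extension to all uncountable \(\kappa=\kappa^{<\kappa}\), which is known for trees, is not provable for linear orders. For instance, completeness fails at \(\omega_1\) after adding \(\omega_2\) Cohen subsets of \(\omega_1\) to a model of \(\mathsf{CH}\). These results strengthen a theorem of Motto Ros and answer both parts of one of his questions.
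\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out at which cardinals linear orders are as complicated as arbitrary structures, when one measures the complexity of the embeddability relation \(\emb\) by Borel reducibility.

For countable structures the answer is classical. Embeddability on graphs is complete for analytic quasi-orders~\cite{LR}, and even invariantly universal~\cite{FrMR}, while on linear orders it is a wqo~\cite{Lav}. Motto Ros~\cite{MR} proved that if \(\kappa\) is weakly compact, then the relation \(\eT\) of embeddability on generalized trees of size \(\kappa\) is strongly invariantly universal. Here a generalized tree is a partial order in which the predecessors of each point form a chain. Calderoni, Mildenberger and Motto Ros~\cite{CMMR} extended this theorem to all uncountable \(\kappa\) with \(\kappa^{<\kappa}=\kappa\).

The trees in these proofs have many incomparable points. In~\cite[Question 11.3]{MR} (see also~\cite{KLLS}) it is asked whether the relation \(\eLO\) of embeddability on \emph{linear orders} of size \(\kappa\) is at least complete, first for weakly compact \(\kappa\) and then for arbitrary regular \(\kappa\). The closest earlier work is by Hyttinen, Kulikov and Moreno~\cite{HKM}. Under \(\mathsf{V=L}\), they showed that the relation \(\NST\) of inclusion modulo the nonstationary ideal is complete at every regular uncountable \(\kappa\), and they deduced that \(\eLO\) is complete when such a \(\kappa\) is not the successor of a cardinal of countable cofinality. They also obtained completeness results at weakly ineffable cardinals without assuming \(\mathsf{V=L}\). Our main result is the following.

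\begin{theorem}\label{main}
Suppose that the uncountable cardinal \(\kappa\) satisfies one of these conditions:
\begin{enumerate}[(a)]
\item \(\kappa\) is weakly compact;
\item \(\kappa\) is a singular strong limit;
\item \(\kappa^{<\kappa}=\kappa\) and \(\NST\) is complete for analytic quasi-orders.
\end{enumerate}
Then \(\eLO\) is strongly invariantly universal. In fact, for every analytic quasi-order \(R\) there is an \(\Lang_{\kappa^+\omega}\)-sentence \(\varphi\), whose models are all linear orders of size \(\kappa\), such that \(R\) is classwise Borel isomorphic to \({\emb}\res\Mod^\kappa_\varphi\).
\end{theorem}

Part (a) has the hypothesis of the main theorem of~\cite{MR}, with linear orders in place of trees and \(\Lang_{\kappa^+\omega}\) in place of \(\Lang_{\kappa^+\kappa}\). Condition (c) holds at every regular uncountable cardinal of \(\mathsf L\) by~\cite{HKM}, and it can be forced at any prescribed regular uncountable cardinal over a model of \(\mathsf{GCH}\)~\cite[Theorem B]{FMR}. Part (b) and~\cite{CMMR} together give the theorem for trees at every uncountable \(\kappa\) for which \(\pre{\kappa}{2}\) has a basis of size \(\kappa\).

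\begin{corollary}
If \(2^{<\kappa}=\kappa>\omega\), then \(\eT\) is strongly invariantly universal.
\end{corollary}

It is natural to hope for the same statement about linear orders. Our second result shows that it cannot be proved.

\begin{theorem}\label{negative}
Let \(\kappa^{<\kappa}=\kappa>\omega\), and assume the principle \((*)_\kappa\) of Definition~\ref{defstar}. After forcing with \(\Add(\kappa,\kappa^+)\), some analytic equivalence relation with classes of size at most two is not Borel reducible to bi-embeddability on linear orders of size \(\kappa\). In particular, \(\eLO\) is not complete in the extension.
\end{theorem}

The principle \((*)_\kappa\) is true for \(\kappa=\omega_1\), and in \(\mathsf L\) it is true for every regular uncountable \(\kappa\) which is not weakly compact. Thus at all these cardinals trees can be strictly more complicated than linear orders. The two theorems also yield the following contrast.

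\begin{corollary}\label{global}
If \(\mathsf{V=L}\), then \(\eLO\) is complete exactly when \(\kappa\) is uncountable. If \(\mathsf{ZFC}\) is consistent, then so is \(\mathsf{ZFC}+\mathsf{GCH}+{}\)``\(\eLO\) is complete exactly when \(\kappa\) is singular''. In both statements ``complete'' can be replaced by ``strongly invariantly universal''.
\end{corollary}

Section~\ref{secbasic} fixes the terminology, and Section~\ref{seclabels} describes the orders that serve as labels. We prove completeness in Section~\ref{seccomplete} and upgrade it to Theorem~\ref{main} in Section~\ref{secmain}. Theorem~\ref{negative} and Corollary~\ref{global} are proved in Section~\ref{secneg}. Section~\ref{secquestions} lists what remains open.

\section{Notation and basic definitions}\label{secbasic}

We work in \(\mathsf{ZFC}\). From now on \(\kappa\) is uncountable and \(2^{<\kappa}=\kappa\). So either \(\kappa^{<\kappa}=\kappa\), or \(\kappa\) is a singular strong limit. The length of a sequence \(s\) is \(\lh(s)\).

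For linear orders, \(L^*\) is the reverse of \(L\), and \(\sum_{i\in I}L_i\) is the ordered sum. All products are lexicographic, so that \(L\times M=\sum_{a\in L}M\). Bi-embeddability is denoted by \(\equiv\). For subsets of a linear order, \(I<J\) means that every point of \(I\) precedes every point of \(J\).

Spaces of \(\kappa\)-sequences carry the bounded topology. The \emph{Borel} sets are generated from the open sets by complements and unions of size \(\kappa\). Since \(2^{<\kappa}=\kappa\), the Borel subsets of \(\pre{\kappa}{2}\) are already generated by the \emph{coordinate sets} \(\{x\mid x(\alpha)=1\}\). We take standard Borel \(\kappa\)-spaces to be Borel subsets of \(\pre{\kappa}{2}\). A subset of such a space \(X\) is \emph{analytic} if it is the projection of a Borel subset of \(X\times\pre{\kappa}{2}\). For regular \(\kappa\) these notions agree, up to Borel isomorphism, with those of~\cite[Section 3]{MR}. For the theory at singular cardinals of countable cofinality, see~\cite{DMR}.

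We write \(\Mod^\kappa_\varphi\) for the space of models of \(\varphi\) with domain \(\kappa\), and \(\LO_\kappa\) for the space of linear orders on \(\kappa\). A \emph{reduction} of \(R\) to \(S\) is a map \(f\) such that \(x\mathrel Ry\iff f(x)\mathrel Sf(y)\). An analytic quasi-order is \emph{complete} if every analytic quasi-order has a Borel reduction to it. Two quasi-orders are \emph{classwise Borel isomorphic}, \(R\simeq_BS\), if there are Borel reductions in both directions which induce mutually inverse maps on the quotients. Embeddability on a class of structures is \emph{strongly invariantly universal} if for every analytic quasi-order \(R\) there is an \(\Lang_{\kappa^+\kappa}\)-sentence \(\varphi\) such that \(\Mod^\kappa_\varphi\) is contained in the class and \(R\simeq_B{\emb}\res\Mod^\kappa_\varphi\).

Suppose that the orders \(O_x\) are suborders of size \(\kappa\) of one order \(O\) on \(\kappa\), and that \(\{x\mid a\in O_x\}\) is Borel for each \(a\). By induction on \(\alpha\), the condition ``\(a\) is the \(\alpha\)-th ordinal in \(O_x\)'' is Borel. Hence \(x\mapsto O_x\) can be regarded as a Borel map into \(\LO_\kappa\), and we do so without comment.

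\begin{lemma}\label{normal}
Let \(\mu=\cof(\kappa)\). Every analytic \(R\subseteq(\pre{\kappa}{2})^2\) is the projection of a closed subset of \((\pre{\kappa}{2})^2\times\pre{\kappa}{\mu}\).
\end{lemma}

\begin{proof}
Let \(R\) be the projection of the Borel set \(B_0\subseteq(\pre{\kappa}{2})^3\). There are sets \(B_\alpha\), \(\alpha<\kappa\), each of which is either a \emph{literal} (a coordinate set or its complement), or the union or the intersection of a family \(\{B_\beta\mid\beta\in J_\alpha\}\), where the relation ``\(\beta\in J_\alpha\)'' is well-founded. Let \(\langle\kappa_i\mid i<\mu\rangle\) be cofinal in \(\kappa\). Then \((x,y,z)\in B_0\) if and only if there are \(v\in\pre{\kappa}{2}\) and \(g\in\pre{\kappa}{\mu}\) such that \(v(0)=1\) and, whenever \(v(\alpha)=1\):
\begin{itemize}
\item if \(B_\alpha\) is a literal, then \((x,y,z)\in B_\alpha\);
\item if it is an intersection, then \(v(\beta)=1\) for all \(\beta\in J_\alpha\);
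\item if it is a union, then \(v(\beta)=1\) for some \(\beta\in J_\alpha\cap\kappa_{g(\alpha)}\).
\end{itemize}
These conditions are closed. Now code \((z,v,g)\) coordinatewise by an element of \(\pre{\kappa}{\mu}\).
\end{proof}

In this situation we write \(R=\mathrm p[T]\), where \(T\) is the tree of the restrictions \((x\res\alpha,y\res\alpha,w\res\alpha)\) of members of the closed set, and \([T]\) is that closed set.

\section{Some labels}\label{seclabels}

For a linear order \(L\), let \(L^\#\) be the set of nonempty finite sequences from \(L\), ordered lexicographically, with every sequence preceding its proper extensions. Note that \(L\emb L^\#\), and that \(L^\#\) is the union of copies of the finite powers of \(L\).

\begin{lemma}\label{sharp}
Let \(L\) be nonempty and have no least element. Then \(L^\#\times L^\#\emb L^\#\), and there is a copy of \(L^\#\) between any two points of \(L^\#\).
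\end{lemma}

\begin{proof}
Fix \(a<b\) in \(L\). The map sending \((\langle s_0,\dots,s_n\rangle,t)\) to \(\langle s_0,b,s_1,b,\dots,b,s_n,a\rangle\cat t\) is an embedding. Now let \(s<t\) in \(L^\#\). If \(s\not\subseteq t\), the proper extensions of \(s\) lie between \(s\) and \(t\). If \(s\subseteq t\), the proper extensions of \(s\cat c\) do, for any \(c<t(\lh(s))\).
\end{proof}

We fix
\[
W=\sum\nolimits_{\beta\in\kappa^*}(\beta+1),\qquad D=W^\#.
\]
Every ordinal below \(\kappa\) embeds into \(W\). The order \(D\) has size \(\kappa\), is dense and has no endpoints.

Our labels are Baumgartner's orders~\cite{Bau}, with the order of the coordinates reversed, and their analogues at higher cofinalities. Let \(\nu<\lambda\) be infinite regular cardinals such that \(|\alpha|^{<\nu}<\lambda\) for all \(\alpha<\lambda\). This last requirement is automatic if \(\nu=\omega\). Put \(\Cof^\lambda_\nu=\{\delta<\lambda\mid\cof(\delta)=\nu\}\). Fodor's lemma gives:
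\begin{equation}\label{fodor}
\parbox{0.82\textwidth}{if \(S\subseteq\Cof^\lambda_\nu\) is stationary and \(h(\delta)\in\pre{<\nu}{\delta}\) for all \(\delta\in S\), then \(h\) is constant on a stationary set.}
\end{equation}
For \(\delta\in\Cof^\lambda_\nu\) fix an increasing cofinal map \(\eta_\delta\colon\nu\to\delta\). For \(S\subseteq\Cof^\lambda_\nu\), let \(B_S\) be the set \(S\), ordered so that \(\delta\mapsto\eta_\delta\) is an embedding into the lexicographic power \(\pre{\nu}{(\lambda^*)}\).

\begin{definition}
Let \(S\subseteq\Cof^\lambda_\nu\) be stationary. A linear order \emph{omits \(S\)} if it contains no copy of \(B_{S_0}\) for any stationary \(S_0\subseteq S\).
\end{definition}

Part (5) of the next lemma is essentially Baumgartner's non-embeddability theorem.

\begin{lemma}\label{omit}
Let \(S\subseteq\Cof^\lambda_\nu\) be stationary. The following orders omit \(S\):
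\begin{enumerate}[(1)]
\item orders of size less than \(\lambda\), ordinals, and reversed ordinals;
\item orders which are the union of countably many suborders omitting \(S\);
\item \(\sum_{i\in I}L_i\), if \(I\) and all the \(L_i\) omit \(S\);
\item \(\prod_{\xi<\gamma}L_\xi\), if \(\gamma<\nu\) and all the \(L_\xi\) omit \(S\);
\item \(B_{S'}\), if \(S'\subseteq\Cof^\lambda_\nu\) is disjoint from \(S\).
\end{enumerate}
In particular, \(L^\#\) omits \(S\) whenever \(L\) does, and \(W\) and \(D\) omit \(S\).
\end{lemma}

\begin{proof}
Let \(S_0\subseteq S\) be stationary.

(1) The first case is trivial. For the others, we claim that for some \(\xi<\nu\) the map \(\delta\mapsto\eta_\delta\res\xi\) has two stationary fibres on \(S_0\). Otherwise, by~\eqref{fodor}, each of these maps is constant on \(S_0\) outside a nonstationary set. As \(\nu<\lambda\), so is the injective map \(\delta\mapsto\eta_\delta\), which is absurd. The fibres are convex, so \(S_0\) has two stationary subsets one of which lies entirely below the other in \(B_{S_0}\). Iterating, we find copies of both \(\omega\) and \(\omega^*\) in \(B_{S_0}\).

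(2) The nonstationary ideal is countably complete.

(3) Suppose that \(B_{S_0}\) embeds into the sum, and let \(i(\delta)\) be the index of the summand containing the image of \(\delta\). No fibre of the map \(i\) is stationary, because the summands omit \(S\). By Fodor's lemma, the least ordinals of the fibres form a stationary set \(S_1\). Then \(i\) embeds \(B_{S_1}\) into \(I\), a contradiction.

(4) Let \(e\colon B_{S_0}\to\prod_{\xi<\gamma}L_\xi\) be an embedding, where the factors omit \(S\) and, for later use, we only assume \(\gamma\leq\nu\). For \(\xi\leq\gamma\) let \(m_\xi(\delta)\) be the least ordinal \(\delta'\in S_0\) with \(e(\delta')\res\xi=e(\delta)\res\xi\). Thus \(m_\gamma(\delta)=\delta\). On some stationary \(S_1\subseteq S_0\), the least \(\xi\) with \(m_\xi(\delta)=\delta\) has a constant value \(\xi>0\).

If \(\xi=\zeta+1\), then \(m_\zeta\) is constant on a stationary \(S_2\subseteq S_1\), and \(\delta\mapsto e(\delta)(\zeta)\) embeds \(B_{S_2}\) into \(L_\zeta\), which is impossible. If \(\xi<\nu\) is a limit, then by~\eqref{fodor} the sequence \(\langle m_\zeta(\delta)\mid\zeta<\xi\rangle\) is constant on a stationary subset of \(S_1\). Then so is \(e(\delta)\res\xi\), against \(m_\xi(\delta)=\delta\). Therefore \(\xi=\gamma=\nu\), and (4) follows.

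(5) Suppose that \(e\colon B_{S_0}\to B_{S'}\) is an embedding, and apply the preceding argument to \(\delta\mapsto\eta_{e(\delta)}\). For stationarily many \(\delta\in S_0\), every proper initial segment of \(\eta_{e(\delta)}\) is an initial segment of \(\eta_{e(\delta')}\) for some \(\delta'\in S_0\cap\delta\). If such a \(\delta\) is closed under \(e\), then \(e(\delta)\leq\delta\), and so \(e(\delta)<\delta\) since \(\delta\notin S'\). Thus \(e\) is injective and regressive on a stationary set, a contradiction.
\end{proof}

\section{Completeness of the embeddability relation on linear orders}\label{seccomplete}

In view of Section~\ref{secmain}, we construct reductions with an additional property.

\begin{definition}
Let \(R\) be a quasi-order on \(X\). A Borel map \(F\colon X\to\LO_\kappa\) is a \emph{robust reduction} of \(R\) if for all \(x,y\in X\)
\[
x\mathrel Ry\ \Rightarrow\ F(x)\emb F(y)\qquad\text{and}\qquad F(x)\emb F(y)\times D\ \Rightarrow\ x\mathrel Ry.
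\]
\end{definition}

\subsection{Regular cardinals}

In this subsection \(\kappa^{<\kappa}=\kappa\). For sequences \(A=\langle A_\delta\mid\delta<\kappa\rangle\) and \(A'\) of subsets of \(\kappa\), let
\[
A\leNS A'\iff A_\delta\subseteq A'_\delta\text{ for all }\delta\text{ in some club}.
\]
Clearly \(\NST\) is Borel reducible to \(\leNS\).

In Baumgartner's construction an order sees whether a set of ordinals of countable cofinality is stationary. At a weakly compact cardinal we need to see sets of inaccessibles instead. We therefore use a sum of length \(\kappa\) in which the \(\delta\)-th summand can absorb any bounded number of later summands, but not all of them.

\begin{theorem}\label{regular}
The quasi-order \(\leNS\) has a robust reduction.
\end{theorem}

\begin{proof}
Fix pairwise disjoint stationary sets \(S_{\delta,c}\subseteq\Cof^\kappa_\omega\), for \(\delta,c<\kappa\). For \(Y\subseteq\kappa\) let \(K_0(Y)=\emptyset\), and for \(\delta>0\) let \(K_\delta(Y)=\sum_{c\in Y^*}B_{S_{\delta,c}}\). Put
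\[
N_\delta=\Big(W+\sum\nolimits_{\varepsilon\in(\delta,\kappa)^*}K_\varepsilon(\kappa)\Big)^\#,
\qquad
F(A)=\sum\nolimits_{\delta<\kappa}\big(K_\delta(A_\delta)+N_\delta\big),
\]
where \((\delta,\kappa)\) is the open interval of ordinals. The map \(F\) is Borel.

Suppose that \(A_\delta\subseteq A'_\delta\) for all \(\delta\) in a club \(C\), and let \(\delta<\delta'\) be consecutive points of \(C\cup\{0\}\). We have \(K_\delta(A_\delta)\emb K_\delta(A'_\delta)\). Moreover,
\[
N_\delta+\sum\nolimits_{\delta<\varepsilon<\delta'}\big(K_\varepsilon(A_\varepsilon)+N_\varepsilon\big)
\]
is a sum, along an ordinal below \(\kappa\), of orders that embed into \(N_\delta\). So it embeds into \(W\times N_\delta\), and hence into \(N_\delta\) by Lemma~\ref{sharp}. Thus the summands of \(F(A)\) with index in \([\delta,\delta')\) jointly embed into the \(\delta\)-th summand of \(F(A')\). These intervals partition \(\kappa\), so \(F(A)\emb F(A')\).

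For the other implication, call an order \emph{short} if \(\kappa\) does not embed into it. Reversed ordinals and ordinals below \(\kappa\) are short. So is \(\pre{\omega}{(\kappa^*)}\), since along an increasing \(\kappa\)-sequence the coordinates would stabilize one after the other. Shortness is preserved by countable unions and by sums along short orders. Therefore, for \(\delta<\kappa\), the sum \(P'_\delta\) of the first \(\delta\) summands of
\[
F(A')\times D=\sum\nolimits_{\varepsilon<\kappa}\big(K_\varepsilon(A'_\varepsilon)+N_\varepsilon\big)\times D
\]
is short. Let \(P_\delta\) be the sum of the first \(\delta\) summands of \(F(A)\).

Let \(e\colon F(A)\to F(A')\times D\) be an embedding. Since \(F(A)\) is not short, each \(e^{-1}[P'_\delta]\) is a proper initial segment of \(F(A)\). Hence \(e^{-1}[P'_\delta]\subseteq P_\delta\) for all \(\delta\) in a club. Take such a \(\delta>0\), and suppose that \(c\in A_\delta\setminus A'_\delta\). Then \(e\) embeds \(B_{S_{\delta,c}}\) into the complement of \(P'_\delta\). This complement is obtained by sums and the operation \(\#\) from ordinals, reversed ordinals, and orders \(B_{S_{\varepsilon,d}}\) with \((\varepsilon,d)\neq(\delta,c)\). By Lemma~\ref{omit} it omits \(S_{\delta,c}\), a contradiction. So \(A\leNS A'\).
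\end{proof}

The next reflection argument is of the kind used in~\cite{AHKM,HKM}. No diamond principle is needed, because the entries of \(A\) are sets.

\begin{lemma}\label{reflect}
If \(\kappa\) is weakly compact, then every analytic quasi-order \(R=\mathrm p[T]\) on \(\pre{\kappa}{2}\) is Borel reducible to \(\leNS\).
\end{lemma}

\begin{proof}
For \(\alpha<\kappa\), let \(R_\alpha\) be the reflexive and transitive closure of
\[
\{(u,v)\in(\pre{\alpha}{2})^2\mid\exists w\in\pre{\alpha}{\alpha}\ \forall\beta<\alpha\ (u\res\beta,v\res\beta,w\res\beta)\in T\}.
\]
Identify \(\pre{<\kappa}{2}\) with \(\kappa\), and put \(A^x_\alpha=\{u\in\pre{\alpha}{2}\mid u\mathrel{R_\alpha}x\res\alpha\}\). The map \(x\mapsto A^x\) is Borel, and \(A^x_\alpha\subseteq A^y_\alpha\) if and only if \(x\res\alpha\mathrel{R_\alpha}y\res\alpha\).

If \((x,y,w)\in[T]\), the latter holds at every \(\alpha\) closed under \(w\). Suppose that \(x\mathrel Ry\) fails. As \(R\) is a quasi-order, there are no finite sequences \(x=x_0,\dots,x_n=y\) and \(w_1,\dots,w_n\) with \((x_{k-1},x_k,w_k)\in[T]\) for \(1\leq k\leq n\). This is a \(\Pi^1_1\) statement over \((V_\kappa,\in,T,x,y)\). Weakly compact cardinals are \(\Pi^1_1\)-indescribable~\cite[Section 6]{Kan}, so it reflects to stationarily many inaccessible \(\alpha\). At each of them \(x\res\alpha\mathrel{R_\alpha}y\res\alpha\) fails.
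\end{proof}

\subsection{Singular cardinals}

Here we linearize a labelled tree of height \(\cof(\kappa)\). The tree is a variant of the normal form of Louveau and Rosendal~\cite{LR} (compare~\cite{CMMR}). Coding analytic quasi-orders by coloured linear orders goes back to Marcone and Rosendal~\cite{MaR}.

\begin{theorem}\label{singular}
If \(\kappa\) is a singular strong limit, then every analytic quasi-order \(R=\mathrm p[T]\) on \(\pre{\kappa}{2}\) has a robust reduction.
\end{theorem}

\begin{proof}
Let \(\mu=\cof(\kappa)\), \(\nu=\mu^+\) and \(\lambda=(2^\nu)^+\). Choose increasing cardinals \(\kappa_i>\lambda\), \(i<\mu\), cofinal in \(\kappa\), and let \(\lambda_i=(2^{\kappa_i})^+<\kappa\). Fix disjoint stationary sets \(S_i\subseteq\Cof^\lambda_\nu\) for \(i<\mu\). For each \(i\), fix also disjoint stationary sets \(S_u\subseteq\Cof^{\lambda_i}_\omega\) for \(u\in\pre{\kappa_i}{2}\). The label of \(u\in\pre{\kappa_i}{2}\) is
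\[
K_u=(\omega^*+B_{S_i}+B_{S_u})^\#.
\]
For \(u\in\pre{\kappa_i}{2}\) and \(v\in\pre{\kappa_j}{2}\) we have
\begin{equation}\label{distinct}
K_u\emb K_v\times D\ \Rightarrow\ u=v.
\end{equation}
Indeed, if \(j\neq i\), then \(B_{S_j}\) omits \(S_i\) by Lemma~\ref{omit}(5), and \(B_{S_v}\emb\pre{\omega}{(\lambda_j^*)}\) omits \(S_i\) by Lemma~\ref{omit}(4). So \(K_v\times D\) omits \(S_i\). If \(j=i\) and \(v\neq u\), then \(K_v\times D\) omits \(S_u\), because \(|B_{S_i}|<\lambda_i\) and \(S_v\cap S_u=\emptyset\).

A \emph{path of level \(i\)} is a finite sequence \(s=\langle u_0,w_1,u_1,\dots,w_n,u_n\rangle\), \(n\geq0\), where \(u_k\in\pre{\kappa_i}{2}\), \(w_k\in\pre{\kappa_i}{\mu}\), and \((u_{k-1},u_k,w_k)\in T\) for \(1\leq k\leq n\). Its \emph{colour} is \(c(s)=u_0\). For \(j\leq i\), let \(s|j\) be the path of level \(j\) obtained by restricting all entries to \(\kappa_j\). There are \(\kappa\) paths in all.

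Fix a well-order of the possible entries, and well-order the paths by \(\lhd\), comparing them first by their number of entries and then lexicographically. Add a top element \(\infty\). For \(s\) of level \(i\) and \(j<\mu\), put \(\hat s(j)=s|j\) if \(j\leq i\), and \(\hat s(j)=\infty\) otherwise. Let \(s<t\) if \(\hat s\) lexicographically precedes \(\hat t\). Let \(Z_x\) be the set of paths whose last entry is an initial segment of \(x\), ordered by \(<\). It embeds into a product of \(\mu<\nu\) well-orders, so it omits every \(S_i\). Define the Borel map
\[
F(x)=\sum\nolimits_{s\in Z_x}K_{c(s)}.
\]

Suppose that \((x,y,w)\in[T]\). For \(s\in Z_x\) of level \(i\), let \(s^+=s\cat\langle w\res\kappa_i,y\res\kappa_i\rangle\in Z_y\). The map \(s\mapsto s^+\) preserves levels and colours, commutes with restrictions, and is strictly \(\lhd\)-increasing on each level. So it is a colour-preserving embedding of \(Z_x\) into \(Z_y\), and \(F(x)\emb F(y)\).

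Now let \(e\) embed \(F(x)\) into \(F(y)\times D=\sum_{s\in Z_y}K_{c(s)}\times D\). The paths \(t_i=\langle x\res\kappa_i\rangle\), \(i<\mu\), form a decreasing sequence in \(Z_x\). The summand \(K_{x\res\kappa_i}\) indexed by \(t_i\) does not embed into \(Z_y\), so \(e\) sends two of its points into one summand, with index \(s_i\in Z_y\), say. By Lemma~\ref{sharp} that summand contains a copy of \(K_{x\res\kappa_i}\). By~\eqref{distinct}, \(c(s_i)=x\res\kappa_i\), and in particular \(s_i\) has level \(i\).

The sequence \(\langle s_i\mid i<\mu\rangle\) is decreasing. Since \(\mu\) is regular and \(\lhd\) is a well-order, induction on \(j<\mu\) shows that \(\hat s_i(j)\) has a constant value \(r_j\) for all large \(i\). Thus \(r_j=s_i|j\) for all large \(i\), and the paths \(r_j\) cohere. Their entrywise union is a sequence \(\langle x_0,w_1,x_1,\dots,w_n,x_n\rangle\) with \(x_0=x\), \(x_n=y\) and \((x_{k-1},x_k,w_k)\in[T]\) for \(1\leq k\leq n\). Hence \(x\mathrel Ry\).
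\end{proof}

\section{The main result: \(\eLO\) is strongly invariantly universal}\label{secmain}

As in~\cite{FrMR,MR}, we add markers which isomorphisms see and embeddings ignore. Our markers are ordinals, and they make every point definable.

\begin{proposition}\label{invariant}
Let \(R\) be a quasi-order on a Borel set \(X\subseteq\pre{\kappa}{2}\), with a robust reduction \(F\). Then \(R\simeq_B{\emb}\res\Mod^\kappa_\varphi\) for some \(\Lang_{\kappa^+\omega}\)-sentence \(\varphi\) whose models are all linear orders of size \(\kappa\).
\end{proposition}

\begin{proof}
Enumerate the set \(\kappa\times D\) without repetitions as \(\{z_\alpha\mid\alpha<\kappa\}\). For \(\alpha<\kappa\) and \(i<2\) let \(\gamma(\alpha,i)=\omega+2\cdot\alpha+i\). These ordinals are distinct and below \(\kappa\). Let \(f(x)\) be obtained from \(F(x)\times D\) by replacing each \(z_\alpha\) with a \emph{block} of order type \(\gamma(\alpha,x(\alpha))+1\). The size of a block does not depend on \(x\), so we can use a fixed domain and regard \(f\) as a Borel map into \(\LO_\kappa\). By Lemma~\ref{sharp},
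\[
F(x)\times D\emb f(x)\emb F(x)\times D\times W\emb F(x)\times D.
\]
Since \(F\) is robust, \(f\) reduces \(R\) to \(\emb\).

Define \(\Lang_{\kappa^+\omega}\)-formulas \(\theta_\beta(u,v)\), \(\beta<\kappa\), recursively as
\[
u\leq v\wedge\forall w\Big(u\leq w<v\Rightarrow\bigvee_{\xi<\beta}\theta_\xi(u,w)\Big)\wedge\bigwedge_{\xi<\beta}\exists w\big(w<v\wedge\theta_\xi(u,w)\big).
\]
In a linear order, \(\theta_\beta(u,v)\) says that \(u\leq v\) and \([u,v)\) has type \(\beta\). Let \(u\sim v\) abbreviate \(\bigvee_{\beta<\kappa}(\theta_\beta(u,v)\vee\theta_\beta(v,u))\). Because \(F(x)\times D\) is dense, the \(\sim\)-classes of \(f(x)\) are exactly its blocks. For \(\beta\leq\gamma(\alpha,i)\), let \(\psi_{\alpha,i,\beta}(v)\) say that the \(\sim\)-class of \(v\) has a least element \(u\) and a greatest element \(w\), and that \(\theta_{\gamma(\alpha,i)}(u,w)\) and \(\theta_\beta(u,v)\) hold. In \(f(x)\) this formula defines the \(\beta\)-th point of the block of \(z_\alpha\) if \(x(\alpha)=i\), and it has no solution otherwise.

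For a structure \(N\) define \(g(N)\in\pre{\kappa}{2}\) by
\[
g(N)(\alpha)=1\iff N\vDash\exists v\,\psi_{\alpha,1,0}(v).
\]
For each Borel \(Y\subseteq\pre{\kappa}{2}\) there is an \(\Lang_{\kappa^+\omega}\)-sentence \(\chi_Y\) such that \(N\vDash\chi_Y\iff g(N)\in Y\). This follows by induction on the construction of \(Y\) from the coordinate sets. Let \(Y(\alpha,\alpha')\) be the Borel set of those \(x\in X\) for which \(z_\alpha<z_{\alpha'}\) in \(F(x)\times D\). Let \(\varphi\) be the conjunction of \(\chi_X\), the axioms for linear orders, and the following statements:
\begin{enumerate}[(1)]
\item every point satisfies exactly one formula \(\psi_{\alpha,i,\beta}\);
\item for every \(\alpha\) there is \(i<2\) such that each \(\psi_{\alpha,i,\beta}\) has exactly one solution, and no \(\psi_{\alpha,1-i,\beta}\) has any;
\item if \(\beta<\beta'\), a solution of \(\psi_{\alpha,i,\beta}\) precedes any solution of \(\psi_{\alpha,i,\beta'}\);
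\item if \(\alpha\neq\alpha'\), a solution of \(\psi_{\alpha,i,\beta}\) precedes a solution of \(\psi_{\alpha',i',\beta'}\) if and only if \(\chi_{Y(\alpha,\alpha')}\) holds.
\end{enumerate}
For \(x\in X\) we have \(f(x)\vDash\varphi\) and \(g(f(x))=x\). If \(N\vDash\varphi\), then \(g(N)\in X\), and matching the solutions of the formulas \(\psi_{\alpha,i,\beta}\) gives \(N\cong f(g(N))\). Finally, \(g\) is Borel on \(\Mod^\kappa_\varphi\), since \(\Lang_{\kappa^+\omega}\)-sentences define Borel sets. So \(f\) and \(g\) witness \(R\simeq_B{\emb}\res\Mod^\kappa_\varphi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let \(R\) be an analytic quasi-order on a Borel set \(X\subseteq\pre{\kappa}{2}\). Its union with the diagonal is an analytic quasi-order on \(\pre{\kappa}{2}\). This has a robust reduction: use Lemma~\ref{reflect} and Theorem~\ref{regular} in case (a), Theorem~\ref{singular} in case (b), and Theorem~\ref{regular} in case (c). Restrict the reduction to \(X\) and apply Proposition~\ref{invariant}.
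\end{proof}

\section{A model in which \(\eLO\) is not complete}\label{secneg}

In this section \(\kappa^{<\kappa}=\kappa\).

\begin{definition}\label{defstar}
The principle \((*)_\kappa\) asserts that there are a stationary set \(E\subseteq\kappa\) of limit ordinals and clubs \(C_\delta\subseteq\delta\), for limit \(\delta<\kappa\), such that:
\begin{enumerate}[(1)]
\item no limit point of \(C_\delta\) below \(\delta\) belongs to \(E\);
\item for each \(\beta<\kappa\) there are fewer than \(\kappa\) sets of the form \(C_\delta\cap\beta\).
\end{enumerate}
\end{definition}

\begin{remark}\label{remstar}
If \(\kappa=\lambda^+\) and \(\lambda^{<\lambda}=\lambda\), in particular if \(\kappa=\omega_1\), then \((*)_\kappa\) is witnessed by \(E=\Cof^\kappa_\lambda\) and any clubs \(C_\delta\) of type \(\cof(\delta)\). Condition (2) also holds if the sequence is coherent, that is, if \(C_\delta\cap\beta=C_\beta\) for all limit points \(\beta\) of \(C_\delta\). By Jensen~\cite[Sections 5 and 6]{Jen}, a coherent sequence satisfying (1) for some stationary \(E\) exists if \(\kappa=\lambda^+\) and \(\square_\lambda\) holds, and also if \(\mathsf{V=L}\) and \(\kappa\) is not weakly compact.
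\end{remark}

Fix witnesses to \((*)_\kappa\). Let \(X=\prod_{\delta<\kappa}(\pre{\delta}{\kappa}\cup\{\star\})\). Identifying functions with their graphs, we regard \(X\) as a Borel subset of \(\pre{\kappa}{2}\). For \(x\in X\) let
\[
T_x=\{s\in\pre{<\kappa}{\kappa}\mid s\res\delta\neq x(\delta)\text{ for all }\delta\in E\text{ with }\delta\leq\lh(s)\},
\]
and let \(E_x=\{\delta\in E\mid x(\delta)\neq\star\}\). The analytic equivalence relation of Theorem~\ref{negative} is defined on \(X\times2\) by
\[
(x,i)\approx(y,j)\iff x=y\text{ and }(i=j\text{ or }T_x\text{ has a branch of length }\kappa).
\]

Here is the plan. If \(f\) reduces \(\approx\) to \(\equiv\) and \(x\) is generic, then adding a branch to \(T_x\) adds embeddings between \(f(x,0)\) and \(f(x,1)\). An embedding of linear orders can be assembled from embeddings of convex pieces, and different pieces may use incomparable nodes of \(T_x\). In this way we add the embeddings without adding a branch. The idea of defeating a definition by forcing a strategy comes from the separation of Borel\(^*\) from analytic sets by Hyttinen and Kulikov~\cite{HK}.

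\subsection{Preparations}

We use two standard facts. First, a \({<}\kappa\)-closed forcing adds no sequence of ordinals of length less than \(\kappa\), preserves stationary subsets of \(\kappa\), and adds no branch of length \(\kappa\) to a subtree of \(\pre{<\kappa}{\kappa}\) which has none. Hence \(\approx\) and embeddability between orders of size \(\kappa\) are absolute for such forcings. Second, every atomless \({<}\kappa\)-closed forcing of size \(\kappa\) is equivalent to \(\Add(\kappa,1)\); see~\cite[Section 14]{Cum}.

Let \(U\) be \(\pre{<\kappa}{2}\), linearly ordered so that for each \(s\) the extensions of \(s\cat0\) precede \(s\) and the extensions of \(s\cat1\) follow \(s\). Every \(L\in\LO_\kappa\) embeds into \(U\): send \(\alpha\) to the characteristic function of \(\{\beta<\alpha\mid\beta<_L\alpha\}\), with domain \(\alpha\). So the members of \(\LO_\kappa\) containing a copy of \(U\) form a single \(\equiv\)-class.

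Suppose towards a contradiction that, in an \(\Add(\kappa,\kappa^+)\)-extension, \(f\) is a Borel reduction of \(\approx\) to \(\equiv\) on \(\LO_\kappa\). Then for some \(x^*\in X\):
\begin{equation}\tag{\(\Phi\)}
\parbox{0.82\textwidth}{\(f\) reduces \(\approx\) to \(\equiv\) on \(\LO_\kappa\), and \(U\not\emb f(x,i)\) for all \(x\neq x^*\) and \(i<2\).}
\end{equation}
Code \(f\) by Borel codes for the preimages of the coordinate sets. By the \(\kappa^+\)-chain condition, this code and \(x^*\) lie in the extension generated by a bounded set of coordinates. That model satisfies \(\kappa^{<\kappa}=\kappa\) and \((*)_\kappa\), with the same witnesses, and the rest of the forcing is again \(\Add(\kappa,\kappa^+)\). So we may take it as the ground model \(V\). By homogeneity, \((\Phi)\) holds in all \(\Add(\kappa,\kappa^+)\)-extensions of \(V\). Since \(\Add(\kappa,1)\times\Add(\kappa,\kappa^+)\cong\Add(\kappa,\kappa^+)\), absoluteness gives:
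\begin{equation}\label{persist}
(\Phi)\text{ holds in every }\Add(\kappa,1)\text{-extension of }V.
\end{equation}

Let \(\mathbb P\) consist of the initial segments of successor length of members of \(X\), ordered by extension. For \(p\in\mathbb P\) let \(\tp(p)=\max\dom(p)\). \emph{From now on \(x\) denotes a \(\mathbb P\)-generic element of \(X\), and \(T=T_x\).} Note that \(x\neq x^*\).

\begin{definition}
In \(V[x]\), a forcing \(\mathbb Q\) of size at most \(\kappa\), with a \emph{height} function \(\hgt\colon\mathbb Q\to\kappa\), is \emph{tame} if:
\begin{enumerate}[(1)]
\item \(q'<q\) implies \(\hgt(q')>\hgt(q)\), and every condition has extensions of arbitrarily large height;
\item every strictly descending sequence of limit length whose heights have supremum \(\delta\in\kappa\setminus E_x\) has a lower bound of height \(\delta\).
\end{enumerate}
\end{definition}

The forcing \(\mathbb S\) of nonempty closed bounded subsets of \(\kappa\) disjoint from \(E_x\), ordered by end-extension, is tame with \(\hgt=\max\). The tree \(T\), ordered by extension, is tame with \(\hgt=\lh\). To extend \(s\in T\) to length \(\gamma\), choose \(\xi\) different from \(x(\delta)(\lh(s))\) for all \(\delta\in E_x\cap(\lh(s),\gamma]\); then every extension of \(s\cat\xi\) of length \(\gamma\) lies in \(T\). Note also that all immediate successors of a node of \(T\) are in \(T\).

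\begin{lemma}\label{tame}
Suppose that \(\mathbb P\) forces \(\dot{\mathbb Q}\) to be tame. Then
\[
\mathbb D=\{(p,\dot q)\in\mathbb P*\dot{\mathbb Q}\mid p\Vdash\hgt(\dot q)=\tp(p)\}
\]
is dense and \({<}\kappa\)-closed, with lower bounds whose top is the supremum of the earlier tops. Moreover \(\mathbb P*\dot{\mathbb Q}\) is equivalent to \(\Add(\kappa,1)\), and hence forces \((\Phi)\).
\end{lemma}

\begin{proof}
Below a given condition, choose a descending sequence \(\langle(p_n,\dot q_n)\mid n<\omega\rangle\) such that \(p_{n+1}\Vdash\tp(p_n)<\hgt(\dot q_{n+1})<\tp(p_{n+1})\). Let \(\delta=\sup_n\tp(p_n)\). The condition \((\bigcup_np_n)\cat\star\) has top \(\delta\) and forces \(\delta\notin E_x\). So it forces that the \(\dot q_n\) have a lower bound of height \(\delta\). This proves density. The same argument gives lower bounds for descending sequences in \(\mathbb D\) whose tops do not stabilize. If the tops stabilize, the sequence itself stabilizes up to equivalence, by (1).

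Since \(|\mathbb P|=\kappa\) and \(\mathbb P\) forces \(|\dot{\mathbb Q}|\leq\kappa\), the set \(\mathbb D\) has a dense subset of size \(\kappa\). Using \(\kappa^{<\kappa}=\kappa\), close it under a choice of lower bounds. The result is a dense, atomless, \({<}\kappa\)-closed set of size \(\kappa\). Now apply~\eqref{persist}.
\end{proof}

In \(V[x]\), put \(L=f(x,0)+f(x,1)\) and \(M=f(x,1)+f(x,0)\).

\begin{lemma}\label{nocuts}
A tame forcing over \(V[x]\) adds no new initial segment of \(L\) or of \(M\).
\end{lemma}

\begin{proof}
Otherwise some condition \(r_\emptyset\) of a tame \(\mathbb Q\) forces that \(\dot B\) is a new initial segment of \(f(x,i)\), for some \(i<2\). Force with \(\mathbb S\) over \(V[x]\), adding a club \(C\) disjoint from \(E_x\). By Lemma~\ref{tame}, \(V[x][C]\) satisfies \((\Phi)\) and has no new sequences of ordinals of length less than \(\kappa\).

In \(V[x][C]\) we choose \(r_s\in\mathbb Q\) and \(a_s\in f(x,i)\) for \(s\in\pre{<\kappa}{2}\), using the forcing relation of \(V[x]\). Given \(r_s\), take \(a_s\) such that \(r_s\) does not decide whether \(a_s\in\dot B\). Take extensions \(r_{s\cat0}\Vdash a_s\notin\dot B\) and \(r_{s\cat1}\Vdash a_s\in\dot B\) of \(r_s\), with a point of \(C\) between \(\hgt(r_s)\) and each of their heights. For \(s\) of limit length, the conditions chosen along \(s\) form a sequence in \(V[x]\) whose heights converge to a point of \(C\). Let \(r_s\) be a lower bound for it.

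If \(t\supseteq s\cat0\), then \(r_t\) forces all points \(\geq a_s\) out of \(\dot B\), so \(a_t<a_s\). Likewise \(a_t>a_s\) if \(t\supseteq s\cat1\). Thus \(U\emb f(x,i)\), contradicting \((\Phi)\).
\end{proof}

The next lemma is the only place where the clubs \(C_\delta\) are used.

\begin{lemma}\label{antichain}
In \(V[x]\), suppose that \(q\in T\) forces \(\dot C\) to be a club in \(\kappa\). Then there are a club \(\Gamma\) and pairwise incomparable extensions \(q_\delta\in T\) of \(q\), for \(\delta\in\Gamma\), such that \(q_\delta\Vdash\delta\in\dot C\).
\end{lemma}

\begin{proof}
For \(r\in T\) extending \(q\) and \(\lh(r)<\gamma<\kappa\), choose \(H(r,\gamma)\in T\) extending \(r\cat\gamma\) and forcing that \(\dot C\) meets \([\gamma,\lh(H(r,\gamma)))\). For a limit \(\delta>\lh(q)+1\) and \(\varepsilon<2\), define the \emph{\((\delta,\varepsilon)\)-run} by
\[
r_0=q\cat\varepsilon,\qquad r_{i+1}=H(r_i,\gamma_i),\quad\text{where }\gamma_i=\min\{\gamma\in C_\delta\mid\gamma>\lh(r_i)\}.
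\]
We take unions at limit stages, and stop as soon as the length is at least \(\delta\). If \(i\) is a limit and \(\lh(r_i)<\delta\), then \(\lh(r_i)\) is a limit point of \(C_\delta\). So it is not in \(E\), and \(r_i\in T\).

A node of the run of length \(\beta<\delta\) is determined by \(\varepsilon\), \(\beta\) and \(C_\delta\cap\beta\). So the set \(R_\beta\) of nodes of length \(\beta\) that occur in runs with \(\delta>\beta\) has size less than \(\kappa\). Let \(\Gamma\) be the club of all limit \(\delta>\lh(q)+1\) such that \(H(r,\gamma)\in\pre{<\delta}{\delta}\) whenever \(\beta<\gamma<\delta\) and \(r\in R_\beta\).

For \(\delta\in\Gamma\), both runs stop at a limit stage, with two distinct elements of \(\pre{\delta}{\delta}\). Let \(r^\delta\) be one which differs from \(x(\delta)\). Then \(r^\delta\in T\), and it forces \(\dot C\) to be unbounded in \(\delta\). Put \(q_\delta=r^\delta\cat0\).

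Let \(\delta'<\delta\) be in \(\Gamma\). Let \(r_i\) be the last node of length at most \(\delta'\) in the run leading to \(r^\delta\), and let \(\beta=\lh(r_i)\). Then \(q_\delta(\beta)=\gamma_i\). If \(\beta=\delta'\), then \(\gamma_i>0=q_{\delta'}(\beta)\). If \(\beta<\delta'\), then \(\gamma_i\geq\delta'\), since otherwise \(\lh(r_{i+1})<\delta'\); and \(q_{\delta'}(\beta)<\delta'\). In both cases \(q_\delta\) and \(q_{\delta'}\) differ at \(\beta\).
\end{proof}

\subsection{Splitting an embedding into pieces}

We work in \(V[x]\). Forcing with \(T\) adds a branch of length \(\kappa\), and \((\Phi)\) holds in the extension by Lemma~\ref{tame}. So there is a \(T\)-name \(\dot e\) for an embedding of \(L\) into \(M\) which sends the first summand into the first and the second into the second. For \(B\subseteq L\), let \(\dot e(B)\) name the downward closure of \(\dot e[B]\) in \(M\). By Lemma~\ref{nocuts}, densely many nodes \emph{decide} \(\dot e(B)\), that is, force it to equal a specific set of \(V[x]\).

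\begin{definition}
A \emph{task} is a triple \((I,J,q)\), where \(I\subseteq L\) is convex and nonempty, \(J\subseteq M\), \(q\in T\), and \(q\Vdash\dot e[I]\subseteq J\). A \emph{partition} of this task is a family of at least two tasks \((I_k,J_k,q_k)\) such that:
\begin{enumerate}[(1)]
\item the \emph{pieces} \(I_k\) are pairwise disjoint and have union \(I\);
\item \(J_k\subseteq J\), and \(I_k<I_l\) implies \(J_k<J_l\);
\item the nodes \(q_k\) are pairwise incomparable extensions of \(q\).
\end{enumerate}
\end{definition}

A partition remains a partition if we extend its nodes, or if we replace some of its members by partitions of them.

A \emph{long segment} is an initial segment of \(L\) of cofinality \(\kappa\), or a final segment of coinitiality \(\kappa\). A convex set \emph{approaches} a long initial segment \(B\) if it contains a nonempty final segment of \(B\); the definition for long final segments is symmetric. At most one piece of a partition approaches a given \(B\). An intersection of fewer than \(\kappa\) convex sets approaching \(B\) still approaches \(B\).

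\begin{lemma}\label{bounded}
Every task \((I,J,q)\) with \(\cof(I)=\kappa\) has a partition none of whose pieces is cofinal in \(I\).
\end{lemma}

\begin{proof}
Extending \(q\), assume that \(q\Vdash\dot e(I)=M'\). Then \(M'\) has cofinality \(\kappa\), because forcing with \(T\) keeps \(\kappa\) regular. Write \(I=\bigcup_{\alpha<\kappa}I^\alpha\) and \(M'=\bigcup_{\alpha<\kappa}M^\alpha\) as strictly increasing continuous unions of proper initial segments, with \(I^0=M^0=\emptyset\). Then \(q\) forces that
\[
\dot C=\{\delta<\kappa\mid I\cap\dot e^{-1}[M^\delta]=I^\delta\}
\]
is a club containing \(0\). Apply Lemma~\ref{antichain} to \(q\cat1\) to get \(\Gamma\) and the nodes \(q_\delta\), and put \(q_0=q\cat0\).

Let \(\delta_0=0\). Given \(\delta_\xi\in\Gamma\cup\{0\}\), choose \(\delta_{\xi+1}\in\Gamma\) above \(\delta_\xi\) and a node \(r_\xi\supseteq q_{\delta_\xi}\) that forces \(\delta_{\xi+1}\in\dot C\). Take suprema at limits. Since \(r_\xi\) forces both \(\delta_\xi\) and \(\delta_{\xi+1}\) into \(\dot C\), the triples
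\[
\big(I^{\delta_{\xi+1}}\setminus I^{\delta_\xi},\ J\cap(M^{\delta_{\xi+1}}\setminus M^{\delta_\xi}),\ r_\xi\big),\qquad\xi<\kappa,
\]
are tasks, and they form the required partition.
\end{proof}

There may be more than \(\kappa\) long segments. Nevertheless, \(\kappa\) partitions suffice to deal with all of them.

\begin{lemma}\label{family}
For every task \(t=(I,J,q)\) with \(|I|\geq2\) there is a set \(\Pi(t)\) of at most \(\kappa\) partitions of \(t\) such that:
\begin{enumerate}[(1)]
\item for each \(a\in I\), some member of \(\Pi(t)\) has \(\{a\}\) as a piece;
\item for each long segment \(B\) approached by \(I\), some member of \(\Pi(t)\) has no piece approaching \(B\).
\end{enumerate}
For any \(\gamma<\kappa\), these members can be chosen with all nodes of length at least \(\gamma\).
\end{lemma}

\begin{proof}
For (1), take \(r\supseteq q\) forcing \(\dot e(a)=c\) for some \(c\). Split \(I\) at \(a\) and \(J\) at \(c\) into three parts each, use the nodes \(r\cat0\), \(r\cat1\), \(r\cat2\), and discard empty pieces.

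For (2), by symmetry we only treat initial segments. For a node \(r\supseteq q\), let \(\mathcal B_r\) be the set of long initial segments \(B\) approached by \(I\) such that \(r\) decides \(\dot e(B)\). Write \(B^r\) for the value decided. Every relevant \(B\) lies in some \(\mathcal B_r\), and \(|T|=\kappa\). So it suffices to find, for each \(r\) with \(\mathcal B_r\neq\emptyset\), one partition that works for all of \(\mathcal B_r\).

Call two points of \(I\) equivalent if they belong to the same members of \(\mathcal B_r\). The classes are convex; list them as \(I_k\), with distinct indices \(k<\kappa\). Let \(J_k\) be the set of \(c\in J\) such that for all \(B\in\mathcal B_r\), \(c\in B^r\iff I_k\subseteq B\). Then \((I_k,J_k,r\cat k)\) is a task. If \(I_k<I_l\), some \(B\in\mathcal B_r\) separates them, and so \(J_k<J_l\).

Whenever \(\cof(I_k)=\kappa\), replace the \(k\)-th task by the partition given by Lemma~\ref{bounded}. If \(I_k\) approaches some \(B\in\mathcal B_r\), then \(I_k\subseteq B\), so \(I_k\) is a final segment of \(B\) and has been replaced. Hence no resulting piece approaches a member of \(\mathcal B_r\). In particular there are at least two pieces, and we have a partition of \(t\).

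Finally, for each partition chosen and each \(\gamma<\kappa\), add one obtained from it by extending all nodes to length at least \(\gamma\).
\end{proof}

Fix such sets \(\Pi(t)\). Let \(\pi_0\) be the partition of \((L,M,\emptyset)\) into the two pairs of corresponding summands, with nodes \(\langle0\rangle\) and \(\langle1\rangle\). We add \(\pi_0\) to \(\Pi(L,M,\emptyset)\).

\subsection{Adding the embeddings without a branch}

For a sequence of tasks \(u=\langle(I_\xi,J_\xi,q_\xi)\mid\xi<\ell\rangle\) let
\[
t(u)=(I(u),J(u),q(u))=\Big(\bigcap\nolimits_\xi I_\xi,\ \bigcap\nolimits_\xi J_\xi,\ \bigcup\nolimits_\xi q_\xi\Big),
\]
with \(t(\emptyset)=(L,M,\emptyset)\). If \(I(u)\neq\emptyset\) and \(q(u)\in T\), then \(t(u)\) is a task. We say that \(u\) \emph{follows} a function \(\sigma\) if \(u\res\xi\in\dom\sigma\) and \(u(\xi)\in\sigma(u\res\xi)\) for all \(\xi<\ell\).

\begin{definition}\label{defH}
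The forcing \(\mathbb H\in V[x]\) consists of the pairs \((\sigma,\gamma)\), where \(\gamma<\kappa\) and \(\sigma\) is a function of size less than \(\kappa\) with \(\sigma(\emptyset)=\pi_0\), such that:
\begin{enumerate}[(1)]
\item \(q(u)\in T\) for every \(u\) that follows \(\sigma\);
\item every \(u\in\dom\sigma\) follows \(\sigma\) and satisfies \(|I(u)|\geq2\), \(\lh(q(u))<\gamma\) and \(\sigma(u)\in\Pi(t(u))\).
\end{enumerate}
We let \((\sigma',\gamma')<(\sigma,\gamma)\) if \(\sigma'\supseteq\sigma\), \(\gamma'>\gamma\), and for \(u\in\dom\sigma'\setminus\dom\sigma\) all nodes of \(\sigma'(u)\) have length at least \(\gamma\). The height of \((\sigma,\gamma)\) is \(\gamma\).
\end{definition}

We fix \(\mathbb P\)-names for all the objects chosen in \(V[x]\). Conditions can be extended in the following way. Suppose that \(u\notin\dom\sigma\) follows \(\sigma\) and \(|I(u)|\geq2\). If \(\pi\in\Pi(t(u))\) has all nodes of length at least \(\gamma\), then
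\begin{equation}\label{onestep}
(\sigma\cup\{(u,\pi)\},\gamma')\text{ is a condition below }(\sigma,\gamma)\text{ for all large }\gamma'<\kappa.
\end{equation}
Indeed, the only new sequences to which (1) applies are \(u\cat t\) with \(t\in\pi\).

\begin{lemma}\label{limit}
Let \(\langle(\sigma_\zeta,\gamma_\zeta)\mid\zeta<\rho\rangle\) be strictly descending in \(\mathbb H\), with \(\rho<\kappa\) a limit. Put \(\sigma=\bigcup_\zeta\sigma_\zeta\) and \(\delta=\sup_\zeta\gamma_\zeta\). Then \((\sigma,\delta)\) is a lower bound for the sequence, unless \(\delta\in E_x\) and \(q(u)=x(\delta)\) for some \(u\) of limit length that follows \(\sigma\). Moreover, \(\mathbb H\) is tame.
\end{lemma}

\begin{proof}
Only clause (1) of Definition~\ref{defH} needs checking. Let \(u\) follow \(\sigma\). If \(u\) has successor length or follows some \(\sigma_\zeta\), then \(q(u)\in T\). Otherwise, for each \(\zeta\) some proper initial segment of \(u\) is outside \(\dom\sigma_\zeta\), so \(\lh(q(u))\geq\gamma_\zeta\). On the other hand, all proper initial segments \(v\) of \(u\) lie in \(\dom\sigma\), so \(q(v)\in T\) and \(\lh(q(v))<\delta\). Thus \(q(u)\) has length \(\delta\) and its proper initial segments are in \(T\). It belongs to \(T\) unless \(\delta\in E\) and \(q(u)=x(\delta)\).

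For tameness, note that the height of a condition can be increased freely. By induction on \(\ell<\kappa\), using \(|\Pi(t)|\leq\kappa\) and \(\kappa^{<\kappa}=\kappa\), at most \(\kappa\) sequences of length \(\ell\) follow a condition. Hence \(|\mathbb H|\leq\kappa\).
\end{proof}

Let \(G\) be \(\mathbb H\)-generic over \(V[x]\), and let \(\Sigma\) be the union of the functions occurring in \(G\).

\begin{lemma}\label{embeds}
In \(V[x][G]\) we have \(f(x,0)\equiv f(x,1)\).
\end{lemma}

\begin{proof}
Let \(a\in L\) and \((\sigma,\gamma)\in\mathbb H\). Follow \(\sigma\), always choosing the task whose piece contains \(a\), until a sequence \(u\notin\dom\sigma\) is reached. If \(I(u)\neq\{a\}\), use~\eqref{onestep} to add a partition having \(\{a\}\) as a piece. By genericity, for every \(a\in L\) there is therefore a sequence \(u_a\) following a condition in \(G\) with \(I(u_a)=\{a\}\). As \(t(u_a)\) is a task, we can choose \(g(a)\in J(u_a)\).

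If \(a<a'\), neither of \(u_a,u_{a'}\) extends the other. At their first difference they choose two members of one partition, so \(g(a)<g(a')\). Thus \(g\) embeds \(L\) into \(M\). Since \(\Sigma(\emptyset)=\pi_0\), it embeds \(f(x,0)\) into \(f(x,1)\) and \(f(x,1)\) into \(f(x,0)\).
\end{proof}

\begin{lemma}\label{noplay}
In \(V[x][G]\), no sequence of length \(\kappa\) follows \(\Sigma\).
\end{lemma}

\begin{proof}
Suppose that \(u\) does. Its pieces \(I_\xi\), \(\xi<\kappa\), are strictly decreasing. So one of the sequences \(\{a\mid a<I_\xi\}\) and \(\{a\mid a>I_\xi\}\) does not stabilize. Its union \(B\) is a long segment, and by convexity every \(I_\xi\) approaches \(B\). By Lemma~\ref{nocuts}, \(B\) belongs to \(V[x]\), and it is a long segment there too.

In \(V[x]\), given \((\sigma,\gamma)\), follow \(\sigma\) by choosing pieces that approach \(B\), for as long as possible. We stop at some \(v\) such that \(I(v)\) approaches \(B\). Either \(v\in\dom\sigma\) and no piece of \(\sigma(v)\) approaches \(B\), or \(v\notin\dom\sigma\). In the second case, Lemma~\ref{family}(2) and~\eqref{onestep} give an extension for which the first case holds.

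By genericity there is \(v\in\dom\Sigma\) such that all pieces in \(v\) approach \(B\), while no piece of \(\Sigma(v)\) does. At most one piece of each partition approaches \(B\), so \(v\) is an initial segment of \(u\). But then \(I_{\lh(v)}\) is a piece of \(\Sigma(v)\) approaching \(B\), a contradiction.
\end{proof}

\begin{lemma}\label{nobranch}
In \(V[x][G]\), the tree \(T\) has no branch of length \(\kappa\).
\end{lemma}

\begin{proof}
Suppose that \(b\in\pre{\kappa}{\kappa}\) is such a branch. The nodes of a partition are incomparable, so the sequences \(v\in\dom\Sigma\) with \(q(v)\subseteq b\) form a chain. By Lemma~\ref{noplay} there are fewer than \(\kappa\) of them. Hence there are \(\beta<\kappa\), a name \(\dot b\), and a condition of \(\mathbb P*\dot{\mathbb H}\) which forces that \(\dot b\) is a branch of \(T\) of length \(\kappa\) and that
\begin{equation}\label{bound}
v\in\dom\Sigma\text{ and }q(v)\subseteq\dot b\ \Rightarrow\ \lh(q(v))<\beta.
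\end{equation}

Work in \(V\), below this condition. By Lemma~\ref{tame} there is a descending sequence \(\langle(p_\zeta,\dot h_\zeta)\mid\zeta<\kappa\rangle\) in \(\mathbb D\) such that the ordinals \(\delta_\zeta=\tp(p_\zeta)>\beta\) are strictly increasing and continuous, and \((p_{\zeta+1},\dot h_{\zeta+1})\) forces \(\dot b\res\delta_\zeta=s_\zeta\) for some \(s_\zeta\in V\). Since \(E\) is stationary, there is a limit \(\rho\) with \(\delta=\delta_\rho\in E\). Put
\[
s=\bigcup\nolimits_{\zeta<\rho}s_\zeta\in\pre{\delta}{\kappa},\qquad p=\Big(\bigcup\nolimits_{\zeta<\rho}p_\zeta\Big)\cat\langle s\rangle\in\mathbb P.
\]

Now let \(x\) be any generic extending \(p\), so that \(x(\delta)=s\). In \(V[x]\), the conditions \(h_\zeta=(\sigma_\zeta,\delta_\zeta)\), \(\zeta<\rho\), are strictly descending. Let \(\sigma=\bigcup_{\zeta<\rho}\sigma_\zeta\). Suppose that some \(u\) of limit length follows \(\sigma\) and has \(q(u)=s\). Then \(u\) has a proper initial segment \(v\) with \(\beta\leq\lh(q(v))<\delta\). For large \(\zeta<\rho\), the condition \(h_\zeta\) forces both \(v\in\dom\Sigma\) and \(q(v)\subseteq\dot b\), contrary to~\eqref{bound}.

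By Lemma~\ref{limit}, \((\sigma,\delta)\) is therefore a lower bound for these conditions. It forces \(\dot b\res\delta=s\). But \(s=x(\delta)\notin T\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
By Lemmas~\ref{tame} and~\ref{limit}, \((\Phi)\) holds in \(V[x][G]\). In that model \(f(x,0)\equiv f(x,1)\) by Lemma~\ref{embeds}, while \((x,0)\not\approx(x,1)\) by Lemma~\ref{nobranch}. This contradiction shows that the reduction \(f\) does not exist. A reduction of \(\approx\) to \(\eLO\) would also reduce it to \(\equiv\), so \(\eLO\) is not complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
Embeddability on countable linear orders has no infinite antichain~\cite{Lav}, so it is never complete. Under \(\mathsf{GCH}\), Theorem~\ref{main}(b) covers all singular cardinals. Under \(\mathsf{V=L}\), Theorem~\ref{main}(c) and the completeness of \(\NST\) proved in~\cite{HKM} cover all regular uncountable ones.

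For the consistency statement, start with a model of \(\mathsf{V=L}\) without inaccessible cardinals. Force with the reverse Easton iteration which uses \(\Add(\kappa,\kappa^+)\) at each regular uncountable \(\kappa\). By the usual factoring arguments (see~\cite{Cum}), it preserves \(\mathsf{ZFC}\), cofinalities and \(\mathsf{GCH}\), and the part after stage \(\kappa\) adds no subset of \(\kappa\). Every regular uncountable \(\kappa\) is a successor \(\lambda^+\), and the \(\square_\lambda\)-sequence of \(\mathsf L\) is still one just before stage \(\kappa\). By Remark~\ref{remstar} and Theorem~\ref{negative}, \(\eLO\) is not complete just after stage \(\kappa\). This statement depends only on the power set of \(\kappa\), so it holds in the final model.
\end{proof}

\section{Open problems}\label{secquestions}

At regular cardinals, our reductions to \(\eLO\) all pass through \(\leNS\). By Theorem~\ref{regular}, neither \(\leNS\) nor \(\NST\) is complete in the models of Theorem~\ref{negative}.

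\begin{question}
Let \(\kappa^{<\kappa}=\kappa>\omega\), and suppose that \(\eLO\) is complete. Must \(\leNS\) be complete? Must \(\eLO\) at least be strongly invariantly universal?
\end{question}

The hypothesis \(2^{<\kappa}=\kappa\) was used throughout. Without it, one can still define Borel and analytic sets starting from the coordinate sets.

\begin{question}
With these definitions, for which \(\kappa\) with \(2^{<\kappa}>\kappa\) are \(\eT\) and \(\eLO\) complete?
\end{question}

\end{document}
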